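\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\AV}{\mathrm{AV}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
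\newcommand{\cU}{\mathcal{U}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\bcO}{\overline{\cO}}
\newcommand{\wtK}{\widetilde{K}}
\newcommand{\wtL}{\widetilde{L}}
\newcommand{\tchi}{\widetilde{\chi}}
\newcommand{\dk}{{\textstyle\det^k}}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\begin{document}

\title[Associated cycles of theta lifts]{A short proof of the associated
cycle formulas for theta lifts of unitary lowest weight modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{22E46, 22E47}
\keywords{local theta lifts, associated cycles, isotropy representations,
null cones}

\begin{abstract}
In this paper we give a short proof of the theorems of Loke, Ma and Tang on
the theta lifts to $\rO(p,q)$ of unitary lowest weight modules of the
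metaplectic group. These theorems decide when the lift is nonzero, and they
give its associated cycle, its isotropy representation and, in a certain
range, its $K$-spectrum. We compute the isotropy representation by
restricting covariants to a slice cut out by linear equations. One slice
serves for all $q$, inside and outside the stable range.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we reprove Theorems A to D of Loke, Ma and Tang \cite{LMT} by
a shorter argument. We keep their lettering and most of their notation.

\subsection{}
Let $(G,G')=(\rO(p,q),\Sp(2n,\bR))$ with $n\geq1$. The maximal compact
subgroups are $K=\rO(p)\times\rO(q)$ and $K'=\rU(n)$, with complexifications
$K_\bC=\rO_p\times\rO_q$ and $K'_\bC=\GL_n$. Let $\fg=\fk\oplus\fp$ and
$\fg'=\fk'\oplus\fp'$ be the complexified Cartan decompositions. A tilde
indicates the metaplectic double cover. Given an irreducible genuine
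$(\fg',\wtK')$-module $\rho'$ with full theta lift $\Theta(\rho')$, one would
like to know whether
\begin{equation}\label{eq:hope}
\AC(\Theta(\rho'))=\theta(\AC(\rho'^*)).
\end{equation}

Nishiyama and Zhu \cite{NZ} proved \eqref{eq:hope} for unitary lowest weight
modules when $p,q>2n$. Loke and Ma \cite{LM} proved it for all $\rho'$ in the
stable range. In a more general setting, Barbasch, Ma, Sun and Zhu \cite{BMSZ}
obtain an upper bound and, under a convergence hypothesis, an equality for a
quotient of $\Theta(\rho')$; see the survey \cite{Z}. The theorems of
\cite{LMT} treat unitary lowest weight modules and allow $q<2n$. They show
that \eqref{eq:hope} persists for $q\geq n$, and they give the multiplicity
for $q<n$.

\subsection{Associated varieties and associated cycles}\label{S:AC}
We only need the following case of the definitions in \cite[Section 2]{V}.
Let $\varrho$ be a $(\fg,\wtK)$-module with a good filtration. Suppose that
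the $\cS(\fp)$-module $\Gr\varrho$ is killed by the ideal of the closure of a
nilpotent $K_\bC$-orbit $\cO\subset\fp^*$. Let $x\in\cO$ have maximal ideal
$\fm_x$ and stabilizer $K_x$. The \emph{isotropy representation} at $x$ is the
$\wtK_x$-module $\tchi_x=\Gr\varrho/\fm_x\Gr\varrho$. If it is nonzero, then
\[
\AV(\varrho)=\bcO\quad\text{and}\quad\AC(\varrho)=(\dim\tchi_x)[\bcO].
\]
The semisimplification of $\tchi_x$ is an invariant of $\varrho$.

\subsection{Local theta correspondence}\label{S:Fock}
Let $M_{l,n}$ be the space of complex $l\times n$ matrices. The group
$K_\bC\times\GL_n$ acts on $W=M_{p,n}\times M_{q,n}$ by
\[
(\kappa_1,\kappa_2,g)\cdot(a,b)=(\kappa_1ag^{-1},\kappa_2bg^T).
\]
The Fock model of $(G,G')$ is $\sY=\varsigma\otimes\bC[W]$. Here $\varsigma$
is the character of $\wtK\times\wtK'$ on the constants. It has finite order on
$\wtK$ and equals $\det^{(p-q)/2}$ on $\wtK'$. Up to operators which lower the
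degree, a basis of $\fp$ acts by multiplication by the entries of $ab^T$, and
a basis of $\fp'$ by the entries of the symmetric matrices $a^Ta$ and $b^Tb$
\cite{H,KV}. Accordingly $\fp^*=M_{p,q}$, $\fp'^*=\Sym_n\oplus\Sym_n$, and the
moment maps are
\[
\phi(a,b)=ab^T,\qquad\psi(a,b)=(a^Ta,b^Tb).
\]

The maximal $\rho'$-isotypic quotient of $\sY$ is $\rho'\otimes\Theta(\rho')$.
Equivalently, $\Theta(\rho')$ is the space of coinvariants
\begin{equation}\label{eq:coinv}
\Theta(\rho')=(\sY\otimes\rho'^*)_{\fg'},
\end{equation}
since $K'$ is connected and both sides have dual
$\mathrm{Hom}_{\fg',\wtK'}(\sY,\rho')$. We quote two facts about theta lifts.
\begin{itemize}
\item[(H)] If $\Theta(\rho')\neq0$, then it has finite length and a unique
irreducible quotient $\theta(\rho')$ \cite[Theorem 2.1]{H}. Otherwise we put
$\theta(\rho')=0$.
\item[(U)] Suppose $p+q$ is even, $\min(p,q)\geq2n$ and $\max(p,q)>2n$. Let
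$\sigma'$ be the genuine character of the split cover $\widetilde G'$. Then
$\Theta(\sigma')$ is irreducible and unitarizable \cite{ZH,Li}; see also
\cite[Theorem A]{LM}.
\end{itemize}

\subsection{Lowest weight modules and orbits}\label{S:lw}
Throughout the paper $t\geq0$ is an integer, $m=q+t$, and
\begin{equation}\label{eq:range}
p+m\text{ is even},\qquad\min(p,m)\geq2n,\qquad\max(p,m)>2n.
\end{equation}
We put
\[
k=(p-m)/2,\quad d=\min(t,n),\quad r=\min(q,n),\quad e=\min(q,t,n).
\]

Let $\mu$ be an irreducible genuine representation of $\widetilde{\rO}(t,0)$
whose theta lift $L(\mu')$ to $\widetilde G'$ is nonzero. This lift is a
unitary lowest weight module. Let $\varsigma_2\otimes\bC[M_{t,n}]$ be the Fock
model of $(\rO(0,t),G')$, where $(h,g)\in\rO_t\times\GL_n$ acts on $M_{t,n}$
by $c\mapsto hcg^T$. Then $\tau=\varsigma_2\otimes\mu$ is a representation of
$\rO_t$, and
\begin{equation}\label{eq:A}
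L(\mu')^*=\varsigma_2|_{\wtK'}\otimes A,\qquad
A=(\bC[M_{t,n}]\otimes\tau)^{\rO_t}.
\end{equation}
For the filtration by degree, $\Gr L(\mu')^*$ is given by the same formula,
with $\cS(\fp')$ acting through the map $c\mapsto(0,c^Tc)$. We regard $\Sym_n$
as the second summand of $\fp'^*$. The image of this map is the closure of the
orbit $\cO'_d\subset\Sym_n$ of matrices of rank $d$. We note that
$\varsigma\otimes\varsigma_2=\dk$ on $\wtK'$. If $t=0$, then $\tau=A=\bC$ and
$L(\mu')=\sigma'$.

The theta lift of a closed invariant set $S'\subset\fp'^*$ is
$\theta(S')=\phi(\psi^{-1}(S'))$. Lifts of cycles are defined by linearity.
Lemma \ref{L:orbit} will show that $\theta(\overline{\cO'_d})$ is the closure
of the orbit
\[
\cO=\cO_{p,q,t}=\{x\in M_{p,q}: x^Tx=0,\ \rank x=r,\ \rank xx^T=e\}.
\]
Its signed Young diagram is $3_+^e2_+^{r-e}2_-^{r-e}1_+^{p-2r}1_-^{q+e-2r}$.

We write $\vartheta=\theta^{p,q}(L(\mu'))$ for the theta lift of $L(\mu')$ to
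$\widetilde G$. It carries the filtration inherited from the degree of
polynomials (Proposition \ref{P:gr}). We fix $x\in\cO$, and $\tchi_x$ denotes
the isotropy representation of $\vartheta$ at $x$.

\subsection{Theta lifts of unitary characters}
The first theorem is the case $t=0$.

\begin{thmA}\label{TA}
Suppose $t=0$, so that $\vartheta=\theta^{p,q}(\sigma')$.
\begin{enumerate}
\item[(i)] We have $\AV(\vartheta)=\bcO$ and $\AC(\vartheta)=[\bcO]$.
\item[(ii)] The group $K_x$ is the fiber product over $\GL_n$ of the
stabilizers in $\rO_p$ and $\rO_q$ of two $n$-dimensional isotropic subspaces.
\item[(iii)] Let $\beta\colon K_x\to\GL_n$ be the projection. Then
$\tchi_x=\varsigma|_{\wtK}\otimes(\dk\circ\beta)$ and
$\vartheta|_{\wtK}\cong\Ind_{\wtK_x}^{\wtK_\bC}\tchi_x$.
\end{enumerate}
\end{thmA}

Part (i) goes back to \cite{NZ}, and the last formula to Yang \cite{Yn}.

\subsection{}
For general $t$ the answer has two forms. Case I is $q\geq n$ and Case II is
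$q<n$.

\begin{thmA}\label{TB}
Suppose $q\geq n$.
\begin{enumerate}
\item[(i)] The lift $\vartheta$ is nonzero.
\item[(ii)] We have $\AV(\vartheta)=\bcO=\theta(\AV(L(\mu')^*))$.
\item[(iii)] Let $x'\in\cO'_d$, and let $\tchi_{x'}$ be the isotropy
representation of $L(\mu')^*$ at $x'$. There is a homomorphism
$\beta\colon K_x\to K'_{x'}$ such that
\[
\tchi_x\cong\varsigma|_{\wtK}\otimes
(\varsigma|_{\wtK'}\otimes\tchi_{x'})\circ\beta.
\]
\item[(iv)] We have
$\AC(\vartheta)=(\dim\tchi_{x'})[\bcO]=\theta(\AC(L(\mu')^*))$.
\end{enumerate}
\end{thmA}

In Case II a subscript $s$ refers to the smaller dual pair
$(\rO(p-2q,t-q),\Sp(2n-2q,\bR))$. We put
$B_s=\varsigma_s^*\otimes\theta^{p-2q,t-q}(\sigma'_s)$, regarded as a
representation of $\rO_{p-2q}\times\rO_{t-q}$.

\begin{thmA}\label{TC}
Suppose $q<n$.
\begin{enumerate}
\item[(i)] The group $K_x$ has a Levi subgroup $L\cong\rO_q\times\rO_{p-2q}$.
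\item[(ii)] We have
\[
\tchi_x|_{\wtL}\cong\varsigma|_{\wtL}\otimes\dk|_{\rO_q}\otimes
\bigl(B_s\otimes\tau|_{\rO_q\times\rO_{t-q}}\bigr)^{\rO_{t-q}}.
\]
\item[(iii)] We have $\vartheta\neq0$ if and only if $\tchi_x\neq0$.
\item[(iv)] If $\vartheta\neq0$, then
$\AV(\vartheta)=\bcO=\theta(\AV(L(\mu')^*))$ and
$\AC(\vartheta)=(\dim\tchi_x)[\bcO]$.
\end{enumerate}
\end{thmA}

Theorems \ref{TB} and \ref{TC} are proved in Sections \ref{S:I} and
\ref{S:II}. The sign character $\dk|_{\rO_q}$ in (ii) is absent from the
formula in \cite{LMT}. It does not affect the multiplicity, and Section
\ref{S:rem} explains why it is needed.

\subsection{}
The last theorem gives the $\wtK$-spectrum. Its proof is in Section
\ref{S:K}.

\begin{thmA}\label{TD}
If $\min(q,t)<n$, then
$\vartheta|_{\wtK}\cong\Ind_{\wtK_x}^{\wtK_\bC}\tchi_x$.
\end{thmA}

\subsection{}
We now compare the proofs. Like \cite{LMT}, we realize $\vartheta$ inside the
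lift of a character to $\rO(p,m)$, an idea due to Loke \cite{Lo}. From
\cite{LMT} we also take the description of $\Gr\vartheta$ by covariants on a
null cone, and the plan of proving Theorem \ref{TD} by extending sections in
codimension two. The argument is simpler in four respects.
\begin{enumerate}
\item[(a)] The fiber of $\Gr\vartheta$ at $x$ is found by solving linear
equations (Proposition \ref{P:slice}). This one calculation replaces the two
separate studies of orbits and stabilizers in Section 5 and Appendix B of
\cite{LMT}. We never need to know that a fiber of $\phi$ is reduced.
\item[(b)] Only the filtration by degree is used. The theory of natural
filtrations in Section 2 and Appendix A of \cite{LMT} is not needed.
\item[(c)] Nonvanishing is proved by evaluating a covariant at a general
point. It no longer depends on Theorem \ref{TD} or on Yamashita's computation
of $\tchi_{x'}$ \cite{Ya}.
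\item[(d)] The codimension estimate for Theorem \ref{TD} is pulled back from
a determinantal variety. No boundary orbit or stabilizer dimension is
computed.
\end{enumerate}
Apart from (H) and (U), we use Witt's theorem, the Borel--Weil theorem, and
textbook invariant theory \cite{GW} and algebraic geometry.

\subsection*{Notation}
Fibers of morphisms are scheme-theoretic. For a module $M$ over the ring of
functions $\bC[X]$ and a point $y\in X$, we write $M(y)=M/\fm_yM$. The
\emph{Gram matrix} of a matrix $w$ is $w^Tw$. We use Witt's theorem in this
form: two injective matrices in $M_{l,j}$ with the same Gram matrix lie in one
$\rO_l$-orbit.

\section{The graded module of the theta lift}

In this section we describe $\Gr\vartheta$ as a module of covariants.

\subsection{The null cone}
Let $N_{l,n}\subset M_{l,n}$ be the subscheme defined by $w^Tw=0$, and let
$N^\circ_{l,n}$ be its open subset of injective matrices. The next lemma is
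classical.

\begin{lemma}\label{L:null}
Let $l\geq2n$. Then $N^\circ_{l,n}$ is a single $\rO_l$-orbit and is dense in
$N_{l,n}$. The $n(n+1)/2$ entries of $w^Tw$ form a regular sequence, and
$N_{l,n}$ is reduced.
\end{lemma}

\begin{proof}
Transitivity is Witt's theorem. The columns of any $w\in N_{l,n}$ lie in an
$n$-dimensional isotropic subspace, so $w=w_0g$ with $w_0\in N^\circ_{l,n}$
and $g\in M_{n,n}$. This gives density. At an injective $w$ the differential
$v\mapsto v^Tw+w^Tv$ maps onto $\Sym_n$. Hence $N_{l,n}$ is a generically
smooth complete intersection, and so it is reduced.
\end{proof}

\subsection{}\label{S:B}
Let $W_H=W\times M_{t,n}$. We write its points as $(a,b,c)$, or as $(a,w)$
with $w=\binom{b}{c}\in M_{m,n}$, and we put $\phi(a,b,c)=ab^T$. Define
\[
\cN=N_{p,n}\times N_{m,n}=\{a^Ta=0,\ b^Tb+c^Tc=0\},\qquad
\cN^\circ=N^\circ_{p,n}\times N^\circ_{m,n},
\]
and
\[
B=(\bC[\cN]\otimes\dk\otimes\tau)^{\GL_n\times\rO_t}.
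\]
The algebra $\cS(\fp)$ acts on $B$ through $\phi$. Since $\cN$ is reduced, $B$
is killed by the ideal of $\phi(\cN)$. The matrices $-c^Tc$ fill out
$\overline{\cO'_d}$, so $\phi(\cN)=\theta(\overline{\cO'_d})$.

By the first fundamental theorems for $\GL_n$ and $\rO_t$, the algebra
$\bC[\cN]^{\GL_n\times\rO_t}$ is generated by the entries of $ab^T$ and
$(ac^T)(ac^T)^T$. On $\cN$ the second matrix equals $-(ab^T)(ab^T)^T$, so the
entries of $ab^T$ suffice. Therefore $\phi(\cN)$ is closed and, by Hilbert's
finiteness theorem, $B$ is finitely generated over $\cS(\fp)$.

\begin{prop}\label{P:gr}
We have $\vartheta=\Theta^{p,q}(L(\mu'))$. The degree of polynomials induces a
good filtration on $\vartheta$ with
$\Gr\vartheta\cong\varsigma|_{\wtK}\otimes B$.
\end{prop}

\begin{proof}
The tensor product of the Fock models of $(G,G')$ and $(\rO(0,t),G')$ is the
Fock model of $(\rO(p,m),G')$. Twisting it by a character of finite order, we
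obtain the space $\cP=\bC[W_H]\otimes\dk$, on which
$\rO_p\times\rO_m\times\GL_n$ acts in the natural way. Put $E=\cP/\fg'\cP$. By
\eqref{eq:coinv}, $E$ is a twist of $\Theta^{p,m}(\sigma')$ by a character of
finite order. By \eqref{eq:coinv} and \eqref{eq:A},
\begin{equation}\label{eq:seesaw}
\Theta^{p,q}(L(\mu'))=\varsigma|_{\wtK}\otimes(E\otimes\tau)^{\rO_t}.
\end{equation}
This module is unitarizable by (U), so it is zero or irreducible by (H). Hence
it equals $\vartheta$.

Next we separate variables, as in \cite{Ko} and \cite[Section 2]{LM}. Let $I$
be the ideal of $\cN$, and let $\cH$ be a graded complement to $I\cP$ in $\cP$
which is stable under $\rO_p\times\rO_m\times\GL_n$. The leading terms of a
basis of $\fp'$ are the entries of $a^Ta$ and $w^Tw$. By Lemma \ref{L:null}
they form a regular sequence generating $I$. So multiplication by leading
terms is a bijection $\cS(\fp')\otimes\cH\to\cP$. This is the graded version
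of the map
\[
\cU(\fg')\otimes_{\cU(\fk')}\cH\longrightarrow\cP,
\]
which is therefore bijective too. Taking coinvariants gives $E\cong\cH^{K'}$.

Let $E_j\subset E$ be the image of the polynomials of degree at most $j$.
Modulo $\fp'\cP$, a homogeneous element of $I\cP$ is congruent to a polynomial
of smaller degree. By induction, $E_j$ is the image of the part of $\cH^{K'}$
of degree at most $j$. Hence the natural map
\[
(\bC[\cN]\otimes\dk)^{\GL_n}\longrightarrow\textstyle\bigoplus_jE_j/E_{j-1}
\]
is bijective. It carries multiplication by the entries of $ab^T$ to the action
of $\fp$. The action of $-1\in\GL_n$ shows that only degrees $j\equiv nk$
modulo $2$ occur, so we reindex the filtration in steps of two. Tensoring with
$\tau$ and taking $\rO_t$-invariants, we get
$\Gr\vartheta\cong\varsigma|_{\wtK}\otimes B$ from \eqref{eq:seesaw}. The
filtration is good because $B$ is finitely generated.
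\end{proof}

\section{Associated cycles of the theta lifts}

In this section we find the support of $B$ and its fiber at $x$.

\subsection{The orbit}
Let $\cD=\cN^\circ\cap\phi^{-1}(\cO)$. On $\cN^\circ$ the matrix $a$ is
injective. So $ab^T$ has the same rank as $b$, and $(ab^T)(ab^T)^T$ has the
same rank as $b^Tb=-c^Tc$. Thus
\begin{equation}\label{eq:D}
\cD=\{(a,b,c)\in\cN^\circ:\rank b=r,\ \rank b^Tb=e\}.
\end{equation}

\begin{lemma}\label{L:orbit}
The set $\cO$ is a single $K_\bC$-orbit, $\cD$ is open and dense in $\cN$, and
$\theta(\overline{\cO'_d})=\phi(\cN)=\bcO$.
\end{lemma}

\begin{proof}
Every element of $\cO$ factors as $a_0b_0^T$ with $a_0\in M_{p,r}$ and
$b_0\in M_{q,r}$ injective. Then $a_0^Ta_0=0$ and $\rank b_0^Tb_0=e$.
Replacing $(a_0,b_0)$ by $(a_0g^{-1},b_0g^T)$ with $g\in\GL_r$, we may assume
that $b_0^Tb_0=\diag(I_e,0)$. By Witt's theorem, any two elements of $\cO$ are
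conjugate.

The ranks in \eqref{eq:D} are the largest possible, so $\cD$ is open. To see
that it is nonempty, let $\epsilon_1,\dots,\epsilon_m$ be the standard basis
of $\bC^m=\bC^q\oplus\bC^t$. Take $\epsilon_j+\sqrt{-1}\,\epsilon_{q+j}$ for
$j\leq e$ as the first $e$ columns of $w$. If $e<n$, then $e=\min(q,t)$, and
the $m-2e\geq2(n-e)$ unused basis vectors all lie in $\bC^q$ or all lie in
$\bC^t$. In their span we choose $n-e$ further columns which are independent
and span an isotropic subspace. Then $(a,w)\in\cD$ for every
$a\in N^\circ_{p,n}$.

Now $\cN^\circ$ is an orbit of $\rO_p\times\rO_m$, and $\cD$ is stable under
$\rO_p\times\rO_q\times\rO_t$, which meets every component of that group.
Hence $\cD$ is dense in $\cN^\circ$, and so in $\cN$. Finally $\phi(\cD)=\cO$
and $\phi(\cN)$ is closed, so $\phi(\cN)=\bcO$.
\end{proof}

It follows that Section \ref{S:AC} applies to $\vartheta$ and to $L(\mu')^*$.
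For $x\in\cO$ and $x'\in\cO'_d$ we have
\[
\tchi_x=\varsigma|_{\wtK}\otimes B(x),\qquad
\tchi_{x'}=\varsigma_2|_{\wtK'}\otimes A(x').
\]

\begin{lemma}\label{L:nonzero}
If $\vartheta\neq0$, then $B(x)\neq0$. For every $x'\in\cO'_d$ we have
$A(x')\neq0$; in particular $\AV(L(\mu')^*)=\overline{\cO'_d}$.
\end{lemma}

\begin{proof}
A nonzero element of $B$ is a vector valued function on $\cN$. It is nonzero
at some point $z$ of the dense set $\cD$. Evaluation at $z$ kills
$\fm_{\phi(z)}B$, so $B(\phi(z))\neq0$. Since $\phi(z)$ is conjugate to $x$,
we get $B(x)\neq0$. The same argument applies to $A\neq0$, with the dense set
$\{c:\rank c^Tc=d\}$ in place of $\cD$.
\end{proof}

\subsection{The slice}\label{S:slice}
We recall a standard principle. Let $\Gamma_0\subset\Gamma$ be reductive
groups, let $Z$ be an affine $\Gamma$-scheme with an equivariant morphism to
$\Gamma/\Gamma_0$, and let $Z_0$ be the fiber over the base point. Then
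$\bC[Z]=\Ind_{\Gamma_0}^\Gamma\bC[Z_0]$ \cite{CPS}. By Frobenius reciprocity,
restriction to $Z_0$ is an isomorphism
\begin{equation}\label{eq:Frob}
(\bC[Z]\otimes F)^\Gamma\cong(\bC[Z_0]\otimes F)^{\Gamma_0}
\end{equation}
for every rational $\Gamma$-module $F$.

Factor $x=a_0b_0^T$ with $a_0\in M_{p,r}$ and $b_0\in M_{q,r}$ injective. The
factorization is unique up to $\GL_r$. So $\kappa=(\kappa_1,\kappa_2)\in K_\bC$
fixes $x$ if and only if
\begin{equation}\label{eq:beta}
\kappa_1a_0=a_0\beta(\kappa),\qquad\kappa_2b_0=b_0(\beta(\kappa)^T)^{-1}
\end{equation}
for some $\beta(\kappa)\in\GL_r$. This defines a homomorphism
$\beta\colon K_x\to\GL_r$. Put
\[
x'=-\diag(b_0^Tb_0,0)\in\Sym_n,\qquad
g_\kappa=\diag(\beta(\kappa),I_{n-r})\in\GL_n.
\]
Then $x'$ has rank $e$. It is fixed by $g_\kappa$ and by the subgroup
$\GL_{n-r}$ in the lower right corner of $\GL_n$.

Choose $\check a\in M_{p,r}$ and $\check b\in M_{q,r}$ with
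\[
\check a^Ta_0=\check b^Tb_0=I_r,\qquad\check a^T\check a=0.
\]
Let $V\subset\bC^p$ be the orthogonal complement of the columns of $a_0$ and
$\check a$. It is nondegenerate, and we identify it with $\bC^{p-2r}$. The next
proposition is the main step.

\begin{prop}\label{P:slice}
There is an isomorphism
\[
B(x)\cong\bigl(\bC[N_{p-2r,n-r}]\otimes A(x')\otimes\dk\bigr)^{\GL_{n-r}}.
\]
Let $\kappa\in K_x$, and suppose that $r=n$ or $\kappa_1V=V$. Then $\kappa$
acts on the last two factors through $g_\kappa$. On the first factor, which is
$\bC$ if $r=n$, it acts through $\kappa_1|_V$.
\end{prop}

\begin{proof}
Let $Z$ be the fiber of $\phi\colon\cN\to M_{p,q}$ over $x$. Taking invariants
is exact, so
\[
B(x)=(\bC[Z]\otimes\dk\otimes\tau)^{\GL_n\times\rO_t}.
\]
On $Z$ we put $u=\check a^Ta$ and $v=\check b^Tb$. Then
\begin{equation}\label{eq:uv}
av^T=x\check b=a_0,\qquad bu^T=x^T\check a=b_0,\qquad uv^T=I_r.
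\end{equation}
The scheme $\{(u,v)\in M_{r,n}\times M_{r,n}:uv^T=I_r\}$ is smooth. It is the
$\GL_n$-orbit of the point $u=v=(I_r\ 0)$, whose stabilizer is $\GL_{n-r}$.
Let $Z_0\subset Z$ be the fiber over this point.

We solve the equations of $Z_0$, allowing matrix entries in any $\bC$-algebra.
By \eqref{eq:uv}, $a=(a_0\ a_1)$ and $b=(b_0\ b_1)$, where $a_1$ and $b_1$ have
$n-r$ columns. The remaining equations on $u$ and $v$ are $\check a^Ta_1=0$ and
$\check b^Tb_1=0$. Either $r=n$ and $b_1$ is empty, or $r=q$ and $\check b$ is
invertible. In both cases $b_1=0$, and then $ab^T=x$ holds automatically. The
equations $\check a^Ta_1=0$ and $a^Ta=0$ say that the columns of $a_1$ lie in
$V$ and that $a_1^Ta_1=0$. The last equation is $c^Tc=-b^Tb=x'$. Therefore
\[
Z_0=N_{p-2r,n-r}\times Y,\qquad Y=\{c\in M_{t,n}:c^Tc=x'\}
\]
as schemes. Since $(\bC[Y]\otimes\tau)^{\rO_t}=A(x')$, the isomorphism follows
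from \eqref{eq:Frob}.

On $\GL_n$-invariants, $\kappa$ acts in the same way as $(\kappa,g_\kappa)$. By
\eqref{eq:beta} and the hypothesis on $\kappa$, this pair preserves $Z_0$ and
acts on it by $(a_1,c)\mapsto(\kappa_1a_1,cg_\kappa^T)$. This proves the second
assertion.
\end{proof}

\subsection{Case I}\label{S:I}
Here $r=n$ and $e=d$.

\begin{proof}[Proof of Theorem \ref{TB}]
Given $x'\in\cO'_d$, we choose the factorization of $x$ so that
$b_0^Tb_0=-x'$. Then $\beta$ maps $K_x$ to $K'_{x'}$, and Proposition
\ref{P:slice} reads
\[
B(x)\cong(A(x')\otimes\dk)\circ\beta
=(\varsigma|_{\wtK'}\otimes\tchi_{x'})\circ\beta.
\]
This is (iii). By Lemma \ref{L:nonzero} the right hand side is nonzero, which
gives (i). Parts (ii) and (iv) follow from Section \ref{S:AC} and Lemma
\ref{L:orbit}.
\end{proof}

\subsection{Case II}\label{S:II}
Here $r=e=q$ and $t>n$. We take $a_0=x$ and $b_0=I_q$, so that
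$\beta(\kappa)=\kappa_2$ and $x'=-\diag(I_q,0)$.

\begin{proof}[Proof of Theorem \ref{TC}]
The stabilizer in $\rO_p$ of the column space of $x$ is a parabolic subgroup
$(\GL_q\times\rO(V))\ltimes U$. By \eqref{eq:beta}, $\kappa\mapsto\kappa_1$
identifies $K_x$ with $(\rO_q\times\rO(V))\ltimes U$. This proves (i), with
$L=\rO_q\times\rO(V)$.

It remains to insert $A(x')$ into Proposition \ref{P:slice}. Write
$c=(c_0\ c_1)$ with $c_0\in M_{t,q}$. The equations of $Y$ are
\[
c_0^Tc_0=-I_q,\qquad c_0^Tc_1=0,\qquad c_1^Tc_1=0.
\]
The first defines a smooth scheme, namely the orbit $\rO_t/\rO_{t-q}$ of
$c_0=\sqrt{-1}\binom{I_q}{0}$. The fiber of $Y$ over this point is
$N_{t-q,n-q}$. So \eqref{eq:Frob} gives an isomorphism of $\GL_{n-q}$-modules
\[
A(x')\cong(\bC[N_{t-q,n-q}]\otimes\tau)^{\rO_{t-q}}.
\]
For $h\in\rO_q$, the element
$(\diag(h,I_{t-q}),\diag(h,I_{n-q}))$ of $\rO_t\times\GL_n$ acts trivially on
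this fiber. Hence $\diag(h,I_{n-q})$ acts on $A(x')$ through $\tau|_{\rO_q}$.
Proposition \ref{P:slice} now gives
\[
B(x)|_L\cong\dk|_{\rO_q}\otimes
\Bigl(\bigl(\bC[N_{p-2q,n-q}\times N_{t-q,n-q}]\otimes\dk\bigr)^{\GL_{n-q}}
\otimes\tau\Bigr)^{\rO_{t-q}}.
\]
The quadruple $(p-2q,t-q,0,n-q)$, in place of $(p,q,t,n)$, satisfies
\eqref{eq:range} with the same $k$. By Proposition \ref{P:gr} for this
quadruple, the inner space of invariants is $B_s$. This proves (ii). Parts
(iii) and (iv) follow from Lemmas \ref{L:orbit} and \ref{L:nonzero}.
\end{proof}

\subsection{}\label{S:rem}
We add three remarks, which are not used in the proofs.

First, the sign in Theorem \ref{TC}(ii) is forced by the center. The element
$-1\in K_\bC$ acts on $B$, hence on $B(x)$, by $(-1)^{nk}\tau(-1)$. On
$(B_s\otimes\tau)^{\rO_{t-q}}$ it acts by $(-1)^{(n-q)k}\tau(-1)$. The ratio is
$\det(-I_q)^k$. In \cite{LMT} the other twists, by $\varsigma$, $\varsigma_s$
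and $\varsigma_2$, are collected into a single factor.

Second, nothing is lost by our choice of filtration. It is the filtration
inherited from $\rO(p,m)$, with which the isotropy representations are computed
in \cite{LMT}. Moreover the representations in Theorems \ref{TB}(iii) and
\ref{TC}(ii) are semisimple, so they are invariants of $\vartheta$. In Case I
this holds because $\beta$ is onto $K'_{x'}$ by Witt's theorem and $\tchi_{x'}$
is semisimple by \cite{Ya}.

Third, the block form of the points of $Z_0$ in Case II occurs as a normal form
in \cite[Appendix B]{LMT}. A smaller dual pair appears in a similar way in the
theorem of Gomez and Zhu on generalized Whittaker models \cite[Section 3]{Z}.

\section{The $K$-spectrum}\label{S:K}

In this section we extend covariants from $\cD$ to $\cN^\circ$, and then from
$\cN^\circ$ to $\cN$. The two lemmas below are proved in Appendix \ref{App}.
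The second one is quoted in \cite{LMT} from \cite{Yn}.

\begin{lemma}\label{L:codim}
If $\min(q,t)<n$, then $\cN^\circ-\cD$ has codimension at least $2$ in
$\cN^\circ$.
\end{lemma}

\begin{lemma}\label{L:BW}
We have
$(\bC[\cN]\otimes\dk)^{\GL_n}=(\bC[\cN^\circ]\otimes\dk)^{\GL_n}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{TD}]
Let $\sB$ be the sheaf on $\bcO$ attached to $B$. On the orbit $\cO$ it is the
homogeneous vector bundle with fiber $B(x)$. Since localization commutes with
taking invariants,
\[
\Ind_{K_x}^{K_\bC}B(x)=H^0(\cO,\sB)
=\bigl(\bC[\cN\cap\phi^{-1}(\cO)]\otimes\dk\otimes\tau\bigr)^{\GL_n\times\rO_t}.
\]
As $\cD$ is dense in the reduced scheme $\cN$, restriction gives injections
\[
B\hookrightarrow H^0(\cO,\sB)\hookrightarrow
(\bC[\cD]\otimes\dk\otimes\tau)^{\GL_n\times\rO_t}.
\]
The variety $\cN^\circ$ is smooth, so $\bC[\cD]=\bC[\cN^\circ]$ by Lemma
\ref{L:codim}. By Lemma \ref{L:BW} the composite is then surjective. Hence
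$B\cong\Ind_{K_x}^{K_\bC}B(x)$, and we tensor with $\varsigma|_{\wtK}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
If $t=0$, we are in Case I with $x'=0$ and $A=\bC$. Both $a_0$ and $b_0$ have
isotropic column spaces, so (ii) is \eqref{eq:beta}. Parts (i) and (iii) are
special cases of Theorems \ref{TB} and \ref{TD}.
\end{proof}

\appendix

\section{Geometry of the null cone}\label{App}

\subsection{Proof of Lemma \ref{L:codim}}
Since $q+t\geq2n$, neither $q$ nor $t$ equals $n$. Let
$(a,b,c)\in\cN^\circ$, and suppose that $b$ and $c$ both have maximal rank. The
one with fewer rows is a surjection onto $\bC^e$, so its Gram matrix has rank
$e$. By \eqref{eq:D} the point lies in $\cD$. Thus it suffices to prove the
following claim for the two coordinate projections $\pi\colon\bC^m\to\bC^j$,
where $j=q$ or $t$. We may assume $j>0$.

\emph{The set $\Sigma$ of $w\in N^\circ_{m,n}$ for which $\pi w$ is not of
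maximal rank has codimension at least $|n-j|+1$.}

We move $\pi$ by a group, as in Kleiman's transversality theorem \cite{Kl}. Fix
$w_0\in N^\circ_{m,n}$ and consider
\[
\GL_j\times\rO_m\longrightarrow M_{j,m}\longrightarrow M_{j,n},\qquad
(g,h)\longmapsto g\pi h\longmapsto g\pi hw_0.
\]
By Witt's theorem, the first map is an orbit map onto the open set
$\{y:\det yy^T\neq0\}$. The second is linear and surjective. So the composite
is smooth. The matrices not of maximal rank have codimension $|n-j|+1$ in
$M_{j,n}$. Their preimage is $\GL_j\times\{h:hw_0\in\Sigma\}$, which therefore
is empty or has the same codimension. The claim follows because
$h\mapsto hw_0$ is a smooth surjection onto $N^\circ_{m,n}$. \qed

\subsection{Proof of Lemma \ref{L:BW}}
Let $l\geq2n$ and $\lambda=(\lambda_1\geq\dots\geq\lambda_n)\in\bZ^n$. Let
$P_l(\lambda)$ be the $\rO_l$-module of those $f\in\bC[N^\circ_{l,n}]$ with
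$f(wg)=f(w)\prod_ig_{ii}^{\lambda_i}$ for all upper triangular $g\in\GL_n$.
These are the $\GL_n$-highest weight vectors of weight $\lambda$. We claim:
\begin{enumerate}
\item[(a)] If $l>2n$ and $\lambda_n<0$, then $P_l(\lambda)=0$.
\item[(b)] If $l>2n$ and $\lambda_n\geq0$, or if $l=2n$ and $\lambda_n>0$, then
$P_l(\lambda)\subset\bC[N_{l,n}]$.
\end{enumerate}

Fix $w_0\in N^\circ_{l,n}$ and a Borel subgroup of $\SO_l$ which preserves the
flag spanned by its columns. For $f\in P_l(\lambda)$, the function
$h\mapsto f(hw_0)$ on $\rO_l$ transforms on the right under this Borel subgroup
by the weight $(\lambda,0,\dots,0)$. If $l>2n$, then $\SO_l$ is transitive on
$N^\circ_{l,n}$. By the Borel--Weil theorem, $P_l(\lambda)$ is zero or
irreducible, and it is zero if $\lambda_n<0$. If $l=2n$ and $\lambda_n>0$, then
$P_l(\lambda)$ embeds in $\Ind_{\SO_l}^{\rO_l}V_\lambda^*$, where $V_\lambda$
has highest weight $\lambda$. This induced module is irreducible, because a
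reflection changes the sign of $\lambda_n$.

So in (b) it suffices to exhibit one nonzero polynomial in $P_l(\lambda)$. Let
$\ell$ be a left inverse of $w_0$ and let $\Delta_i$ be the leading principal
$i\times i$ minor. With $\lambda_{n+1}=0$, the polynomial
$\prod_i\Delta_i(\ell w)^{\lambda_i-\lambda_{i+1}}$ lies in $P_l(\lambda)$ and
equals $1$ at $w_0$. This proves the claim.

The group $\GL_n$ acts on the two factors of $\cN^\circ$ in mutually
contragredient ways. By Schur's lemma,
\[
(\bC[\cN^\circ]\otimes\dk)^{\GL_n}\cong
\textstyle\bigoplus_\lambda P_p(\lambda)\otimes P_m(\lambda+(k,\dots,k)).
\]
Consider a nonzero summand. If $p,m>2n$, then (a) gives $\lambda_n\geq0$ and
$\lambda_n+k\geq0$. If $p>m=2n$, then $\lambda_n\geq0$ and $k>0$, so
$\lambda_n+k>0$. If $m>p=2n$, then $\lambda_n+k\geq0$ and $k<0$, so
$\lambda_n>0$. In every case (b) applies to both factors. Hence the two
$\GL_n$-isotypic components which they generate consist of polynomials, and the
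lemma follows. \qed

\end{document}
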